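\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{An asymptotic solution of the Cycle Partition Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(G)$ be the circumference of a graph $G$.
Nielsen conjectured in 2008 that if $c(G)=c_1+c_2$, then $G$ can be partitioned into two induced subgraphs
of circumference at most $c_1$ and $c_2$.
We prove this asymptotically, for all graphs and any number of parts:
there is an absolute constant $L$ such that, whenever $c(G)\le c_1+\dots+c_k$,
the graph $G$ has a partition $(H_1,\dots,H_k)$ with $c(H_i)\le c_i+Lc_i^{6/7}$ for every $i$.
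It follows that $\lceil(1+O(\ell^{-1/7}))\,c/\ell\rceil$ colours suffice to colour the vertices of a graph of circumference $c$
with no monochromatic cycle longer than $\ell$.
Complete graphs show that both results are asymptotically best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple unless we call them multigraphs, and undefined notation follows \cite{Diestel}.
The order, minimum degree and maximum degree of a graph $G$ are written $|G|$, $\delta(G)$ and $\Delta(G)$.
The \emph{circumference} $c(G)$ is the length of a longest cycle of $G$, and $c(G)=0$ if $G$ has no cycle.
(Giving acyclic graphs circumference $1$ or $2$, as is also customary, would not affect Theorem~\ref{thm:main}.)
Subgraphs are \emph{disjoint} if they share no vertex.
A \emph{partition} of $G$ is a sequence $(H_1,\dots,H_k)$ of disjoint, possibly empty, induced subgraphs that cover $V(G)$.

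\medskip

A basic question about a graph parameter is whether it can be shared between the parts of a partition
as efficiently in every graph as in a complete graph.
For the two extreme degrees the answer is yes.

\begin{Thm}[Lov\'asz \cite{Lovasz}]\label{thm:lovasz}
For integers $s_1,s_2\ge0$, every graph $G$ with $\Delta(G)\le s_1+s_2+1$
has a partition $(H_1,H_2)$ with $\Delta(H_1)\le s_1$ and $\Delta(H_2)\le s_2$.
\end{Thm}

\begin{Thm}[Stiebitz \cite{Stiebitz}]\label{thm:stiebitz}
For integers $s_1,s_2\ge0$, every graph $G$ with $\delta(G)\ge s_1+s_2+1$
has a partition $(H_1,H_2)$ into non-empty parts with $\delta(H_1)\ge s_1$ and $\delta(H_2)\ge s_2$.
\end{Thm}

Chiba and Lichiardopol \cite{CL} studied Theorem~\ref{thm:stiebitz} for degree sums, with applications to disjoint cycles.
They also pointed to the corresponding questions for connectivity, longest paths and longest cycles.
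These parameters are global: moving one vertex from one part to the other can change them by an arbitrary amount.
For longest cycles the question is the Cycle Partition Conjecture.

\begin{Conj}[Nielsen \cite{Nielsen}]\label{conj:nielsen}
Let $c_1,c_2\ge1$ be integers, and let $G$ be a graph with $c(G)=c_1+c_2$.
Then $G$ has a partition $(H_1,H_2)$ with $c(H_1)\le c_1$ and $c(H_2)\le c_2$.
\end{Conj}

The graph $K_{c_1+c_2}$ shows that neither bound can be lowered when $c_1,c_2\ge3$.
Nielsen verified the conjecture for several classes, including planar and claw-free graphs,
and Yang and Vumar \cite{YV} added further classes.
To our knowledge, even an asymptotic version was not known for general graphs.
We prove such a version for any number of parts.
The error in each part depends only on the bound prescribed for that part.

\begin{thm}\label{thm:main}
There is an absolute constant $L$ with the following property.
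Let $k\ge1$ and $c_1,\dots,c_k\ge1$ be integers, and let $G$ be a graph with $c(G)\le c_1+\dots+c_k$.
Then $G$ has a partition $(H_1,\dots,H_k)$ such that
\[
c(H_i)\le c_i+Lc_i^{6/7}\qquad\text{for } 1\le i\le k.
\]
\end{thm}

With two parts, either one of the bounds can be met exactly.

\begin{thm}\label{thm:two}
Let $c\ge1$ and $0\le a\le c$ be real numbers, and let $G$ be a graph with $c(G)\le c$.
Then $G$ has a partition $(H_1,H_2)$ such that
$c(H_1)\le a$ and $c(H_2)\le c-a+170c^{6/7}$.
\end{thm}

We do not remove the error term, so Conjecture~\ref{conj:nielsen} in its exact form remains open.
Both theorems come from the following result, which says that in a $2$-connected graph
any largest admissible first part will do.
The vertex $z$ serves to combine the partitions of different blocks.

\begin{thm}\label{thm:block}
Let $c\ge1$ and $0\le a\le c$ be real numbers, let $G$ be a $2$-connected graph with $c(G)\le c$,
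and let $z\in V(G)$ and $A_0\subseteq\{z\}$.
Let $A$ be a set of maximum cardinality among the subsets of $V(G)$ satisfying $c(G[A])\le a$ and $A\cap\{z\}=A_0$.
Then $c(G-A)\le c-a+170c^{6/7}$.
\end{thm}

Here $2$-connectivity is needed.
For integers $2\le a<c$, take a cycle $Q$ of length $c$ and attach two cycles of length $a+1$ at each of its vertices.
The unique largest set $A$ with $c(G[A])\le a$ is then $V(G)\setminus V(Q)$.

To prove Theorem~\ref{thm:block}, we suppose that $G-A$ has a cycle $Q$ that is too long, and we lengthen $Q$ by almost $a$.
By the choice of $A$, every short segment of $Q$ meets a cycle of length more than $a$,
and this remains true after any small set of vertices is deleted.
Such a cycle may hang from a single vertex of $Q$, in which case it cannot be inserted into $Q$.
We overcome this in two steps.
\begin{enumerate}[\bfseries Step 1:]
\item
We choose these cycles one after another along $Q$ so that their intersection graph is outerplanar.
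This gives many disjoint ones.
\item
By $2$-connectivity, these cycles yield detours of length more than $a/2$, whose far ends we cannot control.
A parity argument gives a cycle that uses at least two detours and loses little of $Q$ for each of them.
\end{enumerate}
Section~\ref{sec:prep} contains the lemmas for these steps.
Theorem~\ref{thm:block} is proved in Section~\ref{sec:block},
Theorems~\ref{thm:main} and~\ref{thm:two} in Section~\ref{sec:main},
and Section~\ref{sec:app} gives applications to colourings.

\medskip

We close with related work.
Conjecture~\ref{conj:nielsen} was modelled on the Path Partition Conjecture,
which concerns the order of a longest path (see \cite{BDDF}).
The directed form of that conjecture was recently refuted by Ai, Wang and Zhao \cite{AWZ}.
Taking an inclusion-maximal first part is a standard device for paths \cite{FB}.
There it is combined with extending a path at its ends, an operation that has no counterpart for cycles.
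An analogue of Theorem~\ref{thm:stiebitz} for average degree is due to Wang and Wu \cite{WW},
and bounds for connectivity can be found in \cite{Krone}.

\section{Preparations for the proof of Theorem~\ref{thm:block}}\label{sec:prep}

\subsection{Terminology and notation}

The \emph{length} of a path is its number of edges.
Where no confusion arises, we treat a subgraph as a set of vertices.
For a subgraph $H$ of $G$, an \emph{$H$-path} is a path of positive length
whose ends lie in $H$ and which has no edge and no inner vertex in $H$.
When a cycle $Q$ has been fixed, we call a $Q$-path a \emph{link}.
An \emph{$X$--$Y$ link} has one end in $X$ and the other in $Y$.

\subsection{Lemmas for Step 1}

In this subsection $G$ is a graph with $c(G)\le c$.
The first two lemmas are of a kind familiar from work on intersections of longest cycles;
compare \cite{NSTW}.

\begin{lem}\label{lem:merge}
Let $r\ge1$ be an integer, and let $C_1$ and $C_2$ be disjoint cycles of $G$.
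If there are more than $r^2$ disjoint $C_1$--$C_2$ paths, then $|C_1|+|C_2|\le c+2c/r$.
\end{lem}

\begin{proof}
Divide each $C_i$ into at most $r$ disjoint subpaths of order at most $\lceil c/r\rceil$.
Two of the given paths end in the same subpath of $C_1$ and also in the same subpath of $C_2$.
From each of these subpaths, delete the edges and inner vertices between the two ends.
This deletes fewer than $c/r$ vertices of each $C_i$.
What remains of $C_1\cup C_2$ forms a cycle with the two paths.
\end{proof}

\begin{lem}\label{lem:zigzag}
Let $\Theta\subseteq G$ be the union of three internally disjoint $x$--$y$ paths $P_1,P_2,P_3$.
Suppose that there are $n$ disjoint $\Theta$-paths, each joining an inner vertex of $P_1$ to an inner vertex of $P_2$.
Then some cycle of $G$ contains at least $\sqrt n$ of them.
\end{lem}

\begin{proof}
Assume $n\ge1$. By the Erd\H{o}s--Szekeres theorem \cite{ES}, there are $t\ge\sqrt n$ of these paths, say $F_1,\dots,F_t$,
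whose ends occur in this order on $P_1$ from $x$ to $y$, and in this order on $P_2$ in one of its two directions.
Direct $P_1$ and $P_2$ accordingly.
Starting at $x$, follow $P_1$ to $F_1$, traverse $F_1$, follow $P_2$ to $F_2$, traverse $F_2$, follow $P_1$ to $F_3$, and so on.
After traversing $F_t$, follow the current path $P_1$ or $P_2$ to its last vertex.
If that vertex is $x$, we have a cycle. If it is $y$, return to $x$ along $P_3$.
\end{proof}

A ladder with long rungs need not have a cycle through many rungs.
The next lemma shows that one further link, crossing the ladder, changes this.
The use of a third path to turn a long path into a long cycle goes back to Bondy and Locke \cite{BL}.

\begin{lem}\label{lem:short}
Let $Q$ be a cycle of $G$, and let $X$ and $Y$ be disjoint subpaths of $Q$.
Suppose that $Q-(X\cup Y)$ has two components and that some link joins them.
If $0<\beta\le c$, then every family $\mathcal F$ of disjoint $X$--$Y$ links of length more than $\beta$
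satisfies $|\mathcal F|\le30(c/\beta)^2$.
\end{lem}

\begin{proof}
Among the links joining the two components, choose $M$ with the fewest edges outside $\bigcup\mathcal F$.
If $M$ meets some $F\in\mathcal F$, then $M\cap F$ is a subpath of $F$.
Indeed, otherwise we could replace the part of $M$ between its first and last vertices on $F$ by a subpath of $F$,
contrary to the choice of $M$.

The graph $\Theta=Q\cup M$ consists of three internally disjoint paths between the ends of $M$, which we call its branches.
One is $M$, one has $X$ in its interior, and one has $Y$ in its interior.
Put $s=c/\beta\ge1$.
Since $M$ lies on a cycle, at most $3s$ members of $\mathcal F$ have more than $\beta/3$ edges on $M$.

Let $F$ be any other member.
Either $F$ misses $M$, or deleting the edges of $M\cap F$ and splitting $F$ there gives an $X$--$M$ path and an $M$--$Y$ path
of total length more than $2\beta/3$.
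In both cases $F$ contains a $\Theta$-path of length more than $\beta/3$ joining inner vertices of two different branches.
Select one such path in each $F$.
If $n$ of them join the same two branches, then Lemma~\ref{lem:zigzag} gives $\sqrt n\,\beta/3\le c$, so $n\le9s^2$.
Hence $|\mathcal F|\le3s+27s^2\le30s^2$.
\end{proof}

\subsection{Lemmas for Step 2}

The following is Thomason's lollipop argument \cite{Thomason}, in essentially the form used by Thomassen \cite{Thomassen}.
We give the proof because we allow parallel edges and need two new edges.

\begin{lem}\label{lem:lollipop}
Let $R\ge2$, and let $C=x_1u_1x_2u_2\cdots x_Ru_Rx_1$ be a cycle.
Form a multigraph $B$ by adding, for each $i$, one new edge from $u_i$ to $\{x_1,\dots,x_R\}$.
Then some Hamilton cycle of $B$ contains at least two new edges.
\end{lem}

\begin{proof}
We first show that each edge $e=xu$ of $C$, where $x\in\{x_1,\dots,x_R\}$, lies in an even number of Hamilton cycles.
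Let $\mathcal P$ be the set of Hamilton paths of $B$ that start at $x$ with the edge $e$.
As $B$ is bipartite with equal sides, each $P\in\mathcal P$ ends at some $u_j$,
and exactly two edges at $u_j$ are not in $P$.
Let $t(P)$ be the number of these two edges that end at $x$.
If one of them ends at $x'\ne x$, then adding it to $P$ and deleting the edge of $P$ that follows $x'$
gives another member of $\mathcal P$.
This operation is reversible, so it defines a graph on $\mathcal P$ in which $P$ has degree $2-t(P)$.
Therefore $\sum_{P}t(P)$ is even, and this sum counts the Hamilton cycles through $e$.

Call a new edge \emph{parallel} if it has the same ends as an edge of $C$.
If there are two parallel new edges, substitute both into $C$.
Otherwise, let $e$ be the edge of $C$ with the same ends as the parallel new edge, or any edge of $C$ if there is none.
There is a Hamilton cycle $C'\ne C$ through $e$.
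It contains a new edge, but no parallel one.
If it contained only one new edge, its other edges would form a Hamilton path of $C$, and the new edge would be parallel.
\end{proof}

We apply this after contracting segments of a cycle,
in the spirit of Gir\~ao, Kittipassorn and Narayanan \cite{GKN}.

\begin{lem}\label{lem:detours}
Let $Q$ be a cycle of a graph $G$, let $R\ge2$, and let $h\ge w$.
Let $W=\{u_1,\dots,u_R\}$ be a set of vertices of $Q$, no two consecutive on $Q$,
such that every component of $Q-W$ has at most $w$ vertices.
Suppose that for each $i$ there is a link $P_i$ from $u_i$ to $Q-W$ with at least $h$ inner vertices,
and that no two of these links share an inner vertex.
Then $c(G)\ge|Q|+2(h-w)$.
\end{lem}

\begin{proof}
In $Q\cup P_1\cup\dots\cup P_R$, contract each component of $Q-W$ to a vertex and replace each $P_i$ by a new edge.
Lemma~\ref{lem:lollipop} gives a Hamilton cycle with $g\ge2$ new edges.
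Restore the links, and replace each contracted vertex by the subpath of its component between the points of entry and exit.
We obtain a cycle of $G$.
It contains $W$ and every component of $Q-W$ in which none of the $g$ links ends.
Its length is therefore at least $|Q|+g(h-w)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:block}}\label{sec:block}

Put $\rho=c^{1/7}$ and $\lambda=\lceil20\rho^6\rceil$.
Since $8\lambda\le170c^{6/7}$, it suffices to derive a contradiction from a cycle $Q$ of $G-A$ with
\begin{equation}\label{eq:Q}
|Q|>c-a+8\lambda .
\end{equation}
As $|Q|\le c$ and $a\le c$, we have $a>8\lambda$ and $|Q|>8\lambda$.
Links are taken with respect to $Q$, and we fix a direction of $Q$.
The choice of $A$ is used only in the following claim.

\begin{claim}\label{cl:exchange}
Let $U\subseteq V(Q)$ and $S\subseteq V(G)$ satisfy $z\in S$ and $|S|<|U|$.
Then there is a cycle $Z$ such that $|Z|>a$, $Z$ avoids $S\setminus\{z\}$,
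and $\emptyset\ne V(Z)\cap V(Q)\subseteq U\setminus\{z\}$.
\end{claim}

\begin{proof}
The set $A'=((A\cup U)\setminus S)\cup A_0$ satisfies $|A'|>|A|$ and $A'\cap\{z\}=A_0$.
Hence $G[A']$ contains a cycle $Z$ with $|Z|>a$.
This cycle does not lie in $G[A]$, so it meets $U$.
The other properties hold because $A_0\subseteq A$ and $A\cap V(Q)=\emptyset$.
\end{proof}

Let $R=\lfloor|Q|/\lambda\rfloor$, and divide $Q$ into $R$ disjoint subpaths, called \emph{stretches},
each of order between $\lambda$ and $2\lambda$.
We have $8\le R\le\rho/20$, and in particular $\rho\ge160$. Put
\[
N=9R+3,\qquad m=\lceil17\rho^5\rceil,\qquad q=30\rho^4+1,\qquad r=\lceil\rho\rceil .
\]
Then $N\le\rho/2$, $Nm\le9\rho^6<\lambda$ and $q+r^2\le31\rho^4$.
Call a link \emph{short} if it has length at most $\rho^5$ and avoids $z$.

\medskip

Fix a stretch $I$.
Choose disjoint subpaths $U_1,\dots,U_N$ of $I$, in this order, each with $m$ vertices
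and none containing the last vertex of $I$.
We make two choices in advance.
\begin{itemize}
\item
For $i\ne j$, let $T_{ij}=T_{ji}$ be a set of at most $q$ vertices that meets every $U_i$--$U_j$ link.
If there is no such set, let $T_{ij}=\emptyset$.
\item
For each $j$, consider all short $U_i$--$U_k$ links with $i<j<k$, and let $L_j$ be one with $k$ smallest.
If there is none, let $L_j=\emptyset$.
\end{itemize}
We now choose cycles $Z_1,\dots,Z_N$ in this order.
Suppose that $Z_1,\dots,Z_{j-1}$ have been chosen.
For $i<j$, let $T'_{ij}$ be a set of at most $r^2$ vertices that meets every $Z_i$--$U_j$ path in $G$,
or $T'_{ij}=\emptyset$ if there is no such set. Put
\[
S_j=\{z\}\cup V(L_j)\cup\bigcup_{i\ne j}T_{ij}\cup\bigcup_{i<j}T'_{ij}.
\]
Then $|S_j|\le2+\rho^5+N(q+r^2)<m$.
Let $Z_j$ be a cycle given by Claim~\ref{cl:exchange} for $U_j$ and $S_j$.

Say that $Z_i$ and $Z_j$ \emph{touch} if they share a vertex other than $z$.

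\begin{claim}\label{cl:touch}
Suppose that $i+2\le j$ and that $Z_i$ and $Z_j$ touch. Then there are
\begin{enumerate}[\upshape(i)]
\item more than $q$ disjoint $U_i$--$U_j$ links, and
\item more than $r^2$ disjoint $Z_i$--$U_j$ paths.
\end{enumerate}
\end{claim}

\begin{proof}
The graph $(Z_i\cup Z_j)-z$ is connected, meets both $U_i$ and $U_j$, and has no other vertex on $Q$.
So it contains a $U_i$--$U_j$ link, and this link avoids $T_{ij}$.
By the definition of $T_{ij}$, no set of at most $q$ vertices meets all $U_i$--$U_j$ links.
No edge of $Q$ joins $U_i$ to $U_j$, so these links are exactly the $U_i$--$U_j$ paths of $G-(V(Q)\setminus(U_i\cup U_j))$.
Menger's theorem now gives (i).

Likewise, $Z_j-z$ is connected, meets both $Z_i$ and $U_j$, and avoids $T'_{ij}$.
Hence no set of at most $r^2$ vertices meets all $Z_i$--$U_j$ paths, and (ii) follows.
\end{proof}

\begin{claim}\label{cl:cross}
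There are no indices $i<j<k<l$ such that $Z_i$ touches $Z_k$ and $Z_j$ touches $Z_l$.
\end{claim}

\begin{proof}
Suppose that there are.
By Claim~\ref{cl:touch}(i), there are more than $30\rho^4+1$ disjoint $U_i$--$U_k$ links,
and there is also a $U_j$--$U_l$ link.
The latter joins the two components of $Q-(U_i\cup U_k)$.
By Lemma~\ref{lem:short} with $\beta=\rho^5$, at most $30\rho^4$ of the former have length more than $\rho^5$.
At most one of them contains $z$, so one of them is short.

Thus $L_j$ is a link from $U_{i'}$ to $U_{k'}$ for some $i'<j<k'\le k$.
Let $Q'$ be the cycle obtained from $Q$ by replacing the subpath of $I$ between the ends of $L_j$ by $L_j$.
Then $|Q'|\ge|Q|-2\lambda$, and $Q'$ contains $U_l$ and misses $U_j$.
The cycle $Z_j$ meets $Q$ only in $U_j$, and it avoids $V(L_j)\subseteq S_j\setminus\{z\}$.
Hence $Z_j$ and $Q'$ are disjoint.

By Claim~\ref{cl:touch}(ii), there are more than $r^2$ disjoint $Z_j$--$U_l$ paths,
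and each contains a $Z_j$--$Q'$ path.
Lemma~\ref{lem:merge} yields
\[
|Q|-2\lambda+a\le|Q'|+|Z_j|\le c+2c/r\le c+\lambda,
\]
contrary to \eqref{eq:Q}.
\end{proof}

A \emph{candidate} for $I$ is a link from a vertex of $U_1\cup\dots\cup U_N$, called its \emph{source},
to another vertex of $Q$, called its \emph{target}, that has more than $a/2$ inner vertices.
Its \emph{component} is the component of $G-Q$ containing its inner vertices.

\begin{claim}\label{cl:candidates}
There are $3R$ candidates for $I$ with distinct sources and distinct components.
\end{claim}

\begin{proof}
Join $i,j\in\{1,\dots,N\}$ if $Z_i$ and $Z_j$ touch.
By Claim~\ref{cl:cross}, the resulting graph is outerplanar, and hence $3$-colourable.
So it has an independent set $J$ with $|J|\ge N/3=3R+1$.
Let $i<j$ be members of $J$.

We first show that no component of $G-Q$ meets both $Z_i$ and $Z_j$.
Otherwise, let $P$ be a shortest path in $G-Q$ from $Z_i$ to $Z_j$.
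If the two cycles intersect, then their only common vertex is $z$, which is not on $Q$, and $P$ consists of $z$ alone.
Let $x$ be the first vertex of $Z_i$ along $I$, and let $y$ be the last vertex of $Z_j$ along $I$.
Go from $x$ to $P$ along a longer arc of $Z_i$, traverse $P$, and go to $y$ along a longer arc of $Z_j$.
This is an $x$--$y$ path of length more than $a$, and all its vertices on $Q$ lie in the subpath $xIy$.
Substituting it for $xIy$ in $Q$ gives a cycle of length more than $|Q|-2\lambda+a>c$, a contradiction.
In particular, $Z_i$ and $Z_j$ are disjoint.

Next suppose that both $Z_i$ and $Z_j$ have at least two vertices on $Q$.
Replace the subpath of $U_i$ between the first and last vertices of $Z_i$ on it by a longer arc of $Z_i$ with the same ends,
and do the same for $Z_j$.
Again we obtain a cycle of length more than $|Q|-2\lambda+a>c$.

Consequently, for at least $3R$ indices $j\in J$, the cycle $Z_j$ meets $Q$ in a single vertex $u_j\in U_j$.
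The paths $Z_j-u_j$ lie in distinct components $D_j$ of $G-Q$.
Since $G$ is $2$-connected, $D_j$ has a neighbour $v_j\ne u_j$ on $Q$.
Take a shortest path from $v_j$ to $Z_j-u_j$ in $G[V(D_j)\cup\{v_j\}]$, and extend it to $u_j$ along a longer arc of $Z_j$.
This arc has more than $a/2$ vertices other than $u_j$.
We therefore obtain a candidate with source $u_j$, target $v_j$ and component $D_j$.
\end{proof}

For every stretch, fix $3R$ candidates as in Claim~\ref{cl:candidates}.
Altogether we have $3R^2$ candidates, and their sources are distinct.
Go through the stretches in order.
For each, select one of its candidates uniformly at random among those whose component has not been used yet.
At each stage more than $2R$ candidates are available, whatever the earlier selections were.
Thus any two given candidates are both selected with probability at most $1/(2R)^2$.

There are at most $3R^2$ ordered pairs of candidates in which the target of the first is the source of the second.
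The expected number of such pairs that are selected is at most $3/4$.
Hence there is a selection $P_1,\dots,P_R$ in which no target belongs to the set $W$ of selected sources.

The links $P_1,\dots,P_R$ have distinct components, so they share no inner vertex.
The set $W$ contains exactly one vertex of each stretch, and never its last vertex.
Therefore no two vertices of $W$ are consecutive on $Q$, and each component of $Q-W$ has at most $4\lambda$ vertices.
Lemma~\ref{lem:detours}, with $h=a/2$ and $w=4\lambda$, gives
\[
c\ge c(G)\ge|Q|+a-8\lambda .
\]
This contradicts \eqref{eq:Q}, and Theorem~\ref{thm:block} is proved. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Order the blocks of $G$ so that each has at most one vertex in common with the union of the earlier ones.
We assign the vertices to $H_1$ and $H_2$ block by block.
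In a block with at most two vertices, assign the unassigned vertices arbitrarily.

Let $B$ be a $2$-connected block.
If none of its vertices has been assigned, assign one of them arbitrarily.
Now exactly one vertex $z$ of $B$ has been assigned.
Put $A_0=\{z\}$ if $z$ belongs to $H_1$, and $A_0=\emptyset$ otherwise.
Choose $A\subseteq V(B)$ as in Theorem~\ref{thm:block}; this is possible because $A_0$ satisfies both constraints.
Assign $A$ to $H_1$ and $V(B)\setminus A$ to $H_2$, which agrees with the assignment of $z$.

Every cycle of $G$ lies in one block, so the bounds follow from Theorem~\ref{thm:block}.
\end{proof}

Splitting off one part at a time would let the errors accumulate.
We avoid this by merging parts of comparable size, for which the concavity of $x^{6/7}$ pays for the error.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=6/7$ and $\eta=(1/3)^\theta+(2/3)^\theta-1>0$.
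Since $\theta<1$, we can choose $L\ge340$ with $\eta L\ge170(1+L)^\theta$.
Let $f(x)=x+Lx^\theta$.
We show by induction on $k$ that there is a partition with $c(H_i)\le f(c_i)$ for all $i$.
This is trivial for $k=1$.
Let $k\ge2$, and assume that $c_1\le\dots\le c_k$.

\medskip\noindent
\textbf{Case 1.} $c_{i+1}>2c_i$ for every $i<k$.

Then $s=c_1+\dots+c_k$ satisfies $s<2c_k$.
Theorem~\ref{thm:two}, with $c=s$ and $a=s-c_k$, gives a partition $(H,H_k)$ with $c(H)\le c_1+\dots+c_{k-1}$ and
\[
c(H_k)\le c_k+170(2c_k)^\theta\le f(c_k).
\]
Apply the induction hypothesis to $H$.

\medskip\noindent
\textbf{Case 2.} $c_{i+1}\le2c_i$ for some $i<k$.

Write $x=c_i$, $y=c_{i+1}$ and $c'=f(x+y)$.
Apply the induction hypothesis to the list in which $x$ and $y$ are replaced by $x+y$,
and let $H$ be the part belonging to $x+y$.
Then $c(H)\le c'\le(1+L)(x+y)$.
The function $t^\theta+(1-t)^\theta$ is increasing on $[0,1/2]$, and $1/3\le x/(x+y)\le1/2$. Hence
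\[
f(x)+f(y)-c'=L\bigl(x^\theta+y^\theta-(x+y)^\theta\bigr)\ge\eta L(x+y)^\theta\ge170(c')^\theta .
\]
By Theorem~\ref{thm:two}, with $c=c'$ and $a=f(x)$, the graph $H$ has a partition $(H_i,H_{i+1})$ such that
$c(H_i)\le f(x)$ and $c(H_{i+1})\le c'-f(x)+170(c')^\theta\le f(y)$.
\end{proof}

\section{Applications}\label{sec:app}

In this section $L$ is the constant of Theorem~\ref{thm:main}.
Read in the contrapositive, the theorem says that the lengths of unavoidable monochromatic cycles add up.

\begin{cor}\label{cor:ramsey}
Let $\ell_1,\dots,\ell_k\ge2$ be integers.
Suppose that every colouring of the vertices of $G$ with colours $1,\dots,k$
contains, for some $i$, a cycle of colour $i$ and length more than $\ell_i$. Then
\[
c(G)>\sum_{i=1}^k\bigl\lfloor\ell_i-L\ell_i^{6/7}\bigr\rfloor .
\]
\end{cor}

\begin{proof}
Let $c_i$ be the $i$th summand, and suppose that $c(G)\le\sum_ic_i$.
As $G$ has a cycle, some $c_i$ is positive.
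Apply Theorem~\ref{thm:main} to the positive $c_i$, and leave the other colours unused.
Every cycle of colour $i$ then has length at most $c_i+Lc_i^{6/7}\le\ell_i$, a contradiction.
\end{proof}

The complete graph of order $\ell_1+\dots+\ell_k+1$ satisfies the hypothesis, so the main term is sharp.

\medskip

For an integer $\ell\ge2$, let $\chi^{\circ}_\ell(G)$ be the least number of colours in a vertex colouring of $G$
with no monochromatic cycle of length more than $\ell$.
This is the cycle counterpart of the detour chromatic number \cite{FB}, and $\chi^\circ_2$ is the vertex arboricity.
A graph of circumference $c\ge3$ is $(c-1)$-degenerate,
so greedy colouring gives $\chi^\circ_\ell(G)\le\lceil c/2\rceil$ for every $\ell$.
On the other hand, $\chi^\circ_\ell(K_c)=\lceil c/\ell\rceil$.
Taking all the $\ell_i$ equal in Corollary~\ref{cor:ramsey} shows that complete graphs are asymptotically extremal,
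uniformly in $c$.

\begin{cor}\label{cor:colour}
Let $\ell$ be an integer with $\ell-L\ell^{6/7}\ge1$. Every graph $G$ of circumference $c\ge3$ satisfies
\[
\chi^\circ_\ell(G)\le\left\lceil\frac{c}{\lfloor\ell-L\ell^{6/7}\rfloor}\right\rceil
=\left\lceil\bigl(1+O(\ell^{-1/7})\bigr)\frac c\ell\right\rceil .
\]
\end{cor}

In particular, as $\ell$ and $c/\ell$ tend to infinity, every graph of order $n$ and circumference $c$
has an induced subgraph of order at least $(1-o(1))\ell n/c$ and circumference at most $\ell$.
Disjoint unions of copies of $K_c$ show that this is also asymptotically sharp.

\begin{thebibliography}{99}

\bibitem{AWZ}
J.~Ai, X.~Wang, R.~Zhao,
\textit{Counterexamples to the Laborde--Payan--Xuong Conjecture and the Directed Path Partition Conjecture},
arXiv:2611.36316.

\bibitem{BL}
J.A.~Bondy, S.C.~Locke,
\textit{Relative lengths of paths and cycles in $3$-connected graphs},
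Discrete Math. \textbf{33} (1981) 111--122.

\bibitem{BDDF}
I.~Broere, M.~Dorfling, J.E.~Dunbar, M.~Frick,
\textit{A path(ological) partition problem},
Discuss. Math. Graph Theory \textbf{18} (1998) 113--125.

\bibitem{CL}
S.~Chiba, N.~Lichiardopol,
\textit{On the existence of vertex-disjoint subgraphs with high degree sum},
arXiv:1503.03272.

\bibitem{Diestel}
R.~Diestel,
\textit{Graph Theory}, 4th ed., Springer, Heidelberg, 2010.

\bibitem{ES}
P.~Erd\H{o}s, G.~Szekeres,
\textit{A combinatorial problem in geometry},
Compositio Math. \textbf{2} (1935) 463--470.

\bibitem{FB}
M.~Frick, F.~Bullock,
\textit{Detour chromatic numbers},
Discuss. Math. Graph Theory \textbf{21} (2001) 283--291.

\bibitem{GKN}
A.~Gir\~ao, T.~Kittipassorn, B.~Narayanan,
\textit{Long cycles in Hamiltonian graphs},
Israel J. Math. \textbf{229} (2019) 269--285.

\bibitem{Krone}
M.~Krone,
\textit{Sufficient minimum degree conditions for the existence of highly connected or edge-connected subgraphs},
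arXiv:2508.07997.

\bibitem{Lovasz}
L.~Lov\'asz,
\textit{On decomposition of graphs},
Studia Sci. Math. Hungar. \textbf{1} (1966) 237--238.

\bibitem{Nielsen}
M.H.~Nielsen,
\textit{On a cycle partition problem},
Discrete Math. \textbf{308} (2008) 6339--6347.

\bibitem{NSTW}
S.~Norin, R.~Steiner, S.~Thomass\'e, P.~Wollan,
\textit{Small hitting sets for longest paths and cycles},
arXiv:2505.08634.

\bibitem{Stiebitz}
M.~Stiebitz,
\textit{Decomposing graphs under degree constraints},
J. Graph Theory \textbf{23} (1996) 321--324.

\bibitem{Thomason}
A.G.~Thomason,
\textit{Hamiltonian cycles and uniquely edge colourable graphs},
Ann. Discrete Math. \textbf{3} (1978) 259--268.

\bibitem{Thomassen}
C.~Thomassen,
\textit{Chords of longest cycles in cubic graphs},
J. Combin. Theory Ser. B \textbf{71} (1997) 211--214.

\bibitem{WW}
Y.~Wang, H.~Wu,
\textit{Graph partitions under average degree constraint},
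arXiv:2202.08123.

\bibitem{YV}
F.~Yang, E.~Vumar,
\textit{A note on a cycle partition problem},
Appl. Math. Lett. \textbf{24} (2011) 1181--1184.

\end{thebibliography}
\end{document}
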